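\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\OD}{\mathcal{OD}}
\newcommand{\OPD}{\mathcal{OPD}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ov}{\overline}

\title[Decomposition posets and convex cones]{Decomposition posets of spherical buildings via convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

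\begin{abstract}
Piterman, Shareshian and Welker attached to every spherical building $\Delta$ a common bases complex and posets of ordered and unordered partial decompositions, and determined their homotopy types. We give a short proof of their theorems. Each of these objects, like the join $\Delta*\Delta$, is a union of pieces indexed by the convex subcomplexes of apartments, and the comparison maps are equivalences piece by piece. The same cover exhibits the common bases complex directly as a wedge summand of $\Delta*\Delta$. The formulas for lower intervals turn out to be homeomorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The proper non-zero subspaces of an $n$-dimensional vector space form a simplicial complex in which a set of subspaces is a simplex when one basis is adapted to all of them. J.~Rognes \cite{Rognes} introduced this common bases complex, also over more general rings, and conjectured that it is $(2n-4)$-connected. For fields the conjecture is a theorem of J.~Miller, P.~Patzt and J.~Wilson \cite{MPW}, while it fails for certain Euclidean number rings \cite{BMP}. B.~Br\"uck, K.~Piterman and V.~Welker \cite{BPW} identified the complex, up to homotopy, with the poset of partial direct sum decompositions.

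In \cite{PSW}, K.~Piterman, J.~Shareshian and V.~Welker extended this picture to an arbitrary spherical building $\Delta$. The role of a direct sum decomposition is taken by a Levi sphere in the sense of J.-P.~Serre \cite{Serre}, that is, by the convex hull of two opposite simplices. Their definitions are as follows.

\begin{itemize}
\item $\CB(\Delta)$ is the complex whose simplices are the sets of vertices of $\Delta$ that lie in a common apartment.
\item $\D(\Delta)$ consists of the non-empty Levi spheres, and $\OD(\Delta)$ of the pairs $(\tau,\tau')$ of non-empty opposite simplices. Both are ordered by reverse inclusion, taken in each coordinate for pairs.
\item $\PD(\Delta)$ is the disjoint union of the face poset of $\Delta$ and $\D(\Delta)$, with the additional relations $\sigma\prec S$ whenever $\sigma$ and $S$ lie in a common apartment.
\item $\OPD(\Delta)$ is the disjoint union of the face poset of $\Delta$ and $\OD(\Delta)$, with the additional relations $\sigma\prec(\tau,\tau')$ whenever $\sigma,\tau,\tau'$ lie in a common apartment.
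\end{itemize}

We regard $\Delta*\Delta$ as a poset with two copies of the face poset of $\Delta$: a lower one ordered by inclusion and an upper one ordered by reverse inclusion. Our purpose is to give a simpler proof of the two main theorems of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{PSW}}]\label{thm:A}
For every spherical building $\Delta$ there exist order-preserving maps
\[
\Gamma:\sd\PD(\Delta)\to\CB(\Delta)\qquad\text{and}\qquad \phi:\OPD(\Delta)\to\Delta*\Delta
\]
with the following property. If a group $H$ acts simplicially on $\Delta$, then both maps commute with $H$ and restrict to homotopy equivalences
\[
\sd\big(\PD(\Delta)^H\big)\to\CB(\Delta)^H\qquad\text{and}\qquad \OPD(\Delta)^H\to\Delta^H*\Delta^H.
\]
Hence $\Gamma$ and $\phi$ are homotopy equivalences, and the isomorphisms they induce in homology and cohomology are equivariant.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{PSW}}]\label{thm:B}
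Let $\Delta$ be a spherical building of dimension $d$.
\begin{enumerate}
\item The poset $\PD(\Delta)$ is spherical of dimension $2d+1$, and $\CB(\Delta)$ is homotopy equivalent to a wedge of $(2d+1)$-spheres.
\item If a maximal simplex $\sigma_T$ is chosen in each $T\in\D(\Delta)$, then
\[
\OPD(\Delta)\simeq\PD(\Delta)\vee\bigvee_{T\in\D(\Delta)}|T|*|T|*\PD(\Lk_\Delta(\sigma_T)).
\]
\item If $\sigma,\sigma'$ are opposite maximal simplices of $S\in\D(\Delta)$, there are homeomorphisms
\begin{align*}
|\PD(\Delta)_{\prec S}|&\cong|S|*|\PD(\Lk_\Delta(\sigma))|,\\
|\OPD(\Delta)_{\prec(\sigma,\sigma')}|&\cong|S|*|\OPD(\Lk_\Delta(\sigma))|.
\end{align*}
\end{enumerate}
\end{theorem}

In \cite{PSW}, item (3) is obtained up to homotopy equivalence. The proofs there treat the two maps separately. For $\Gamma$ they combine Quillen's fiber theorem with a result of C.~Ramos-Cuevas on centers of convex sets. For $\phi$ they combine the fiber theorem with the nerve theorem and geodesic contractions in the CAT(1) metric. Item (1) is reached last, by splitting $\PD(\Delta)$ off $\OPD(\Delta)$, so it depends on the analysis of both maps.

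We keep three things from \cite{PSW}: the maps $\Gamma$ and $\phi$, the poset $Y$ of convex subcomplexes of apartments, and the distinction, made there in the study of $\Gamma$ and going back to \cite{Serre}, between Levi spheres and the other elements of $Y$. The simplification comes from using $Y$ to cover all four objects at once.

\begin{itemize}
\item If $K\in Y$ is not a Levi sphere, it contracts equivariantly towards the sum of its vertices, and all four pieces over $K$ are contractible. If $K$ is a Levi sphere, then over $K$ the map $\Gamma$ is a map between cones and $\phi$ is an isomorphism. This proves Theorem \ref{thm:A}.
\item The piece of $\Delta*\Delta$ over $K$ is $K*K$. It is either contractible or a sphere that the smaller pieces do not fill. This splits $Y\simeq\CB(\Delta)$ off $\Delta*\Delta$. In particular, Rognes's conjecture for fields follows without any use of decomposition posets.
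\item The lower intervals are read off from an orthogonal direct sum decomposition in each apartment.
\end{itemize}

That the connectivity of the common bases complex should come from that of $\Delta*\Delta$ is an idea of \cite{MPW}, where it is carried out in type A with iterated bar constructions. A splitting of unordered from ordered decompositions appears earlier in \cite{PW}. Apart from textbook material on buildings and CW complexes, we need only two standard gluing lemmas, and we include their proofs.

\subsection*{Organization of the article}
Section \ref{sec:prelim} contains the gluing lemmas and the facts on buildings that we use. Theorem \ref{thm:A} is proved in Section \ref{sec:fixed}, the first item of Theorem \ref{thm:B} in Section \ref{sec:CB}, and the other two items in Section \ref{sec:levi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes and posets}
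We pass freely from a simplicial complex to its poset of non-empty simplices, and from a poset $P$ to its order complex and its realization $|P|$, which has the weak topology. The poset of non-empty finite chains is $\sd P$, so $|\sd P|=|P|$. The join $P*P'$ is the disjoint union of $P$ and $P'$ with all of $P$ placed below all of $P'$. Its realization is the topological join, and it is contractible if one factor is. If $H$ acts on $P$, then $|P^H|=|P|^H$ and $(\sd P)^H=\sd(P^H)$. An $m$-dimensional complex is spherical if it is $(m-1)$-connected; it is then homotopy equivalent to a wedge of $m$-spheres.

\begin{definition}
Let $Q$ be a poset in which every $Q_{\le q}$ is finite. A \emph{complex over $Q$} is a simplicial complex $X$ with an order-preserving map, called the \emph{support}, from its non-empty simplices to $Q$. We write $X[q]$ and $X[<q]$ for the subcomplexes of simplices with support $\le q$ and $<q$, respectively.
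\end{definition}

The next two lemmas are forms of the homotopy lemma and the wedge lemma for diagrams of spaces; see \cite{ZZ} and \cite{BWW}.

\begin{lemma}\label{lm:glue}
Let $X,X'$ be complexes over $Q$. If a continuous map $g:|X|\to|X'|$ restricts to a homotopy equivalence $|X[q]|\to|X'[q]|$ for every $q\in Q$, then $g$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
A map between two unions of two subcomplexes is a homotopy equivalence if it is one on both subcomplexes and on their intersection \cite[7.5.7]{Brown}. For a finite order ideal $I\subseteq Q$, put $X[I]=\bigcup_{q\in I}X[q]$. If $q$ is maximal in $I$, then $X[I]$ is the union of $X[q]$ and $X[I\setminus\{q\}]$, which meet in $X[Q_{<q}]$. By induction on the size of $I$, each map $|X[I]|\to|X'[I]|$ is therefore a homotopy equivalence. Every compact subset of $|X|$ or $|X'|$ lies over a finite order ideal, so Whitehead's theorem applies to $g$.
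\end{proof}

\begin{lemma}\label{lm:wedge}
Let $X$ be a complex over $Q$. Suppose that for every $q$ the inclusion $X[<q]\hookrightarrow X[q]$ is homotopic to the constant map at some vertex $p_q$ of $X[q]$. Then
\[
X\simeq Q\vee\bigvee_{q\in Q}X[q]*Q_{>q},
\]
where $p_q$ is attached to $q$.
\end{lemma}

\begin{proof}
For each $q$, attach a separate copy of $X[q]*Q_{>q}$ to the order complex of $Q$ by identifying the cone $p_q*Q_{>q}$ with $Q_{\ge q}$. Since these cones are contractible, the resulting complex $M$ is homotopy equivalent to the stated wedge. Label the vertices of the $q$-th copy of $X[q]$ by $q$, and let the support of a simplex of $M$ be its largest label. Then $M[q]$ consists of that copy of $X[q]$ and the cone over $M[<q]$ with apex $q=p_q$, and these two parts meet only in $q$.

We construct $g:|M|\to|X|$ by induction on $q$. Suppose that $g$ is defined on $M[<q]$, with values in $X[<q]$. The hypothesis lets us extend it over the cone, with values in $X[q]$ and with $g(q)=p_q$. On the copy of $X[q]$ we take the identity. That copy is a deformation retract of $M[q]$, so $g:|M[q]|\to|X[q]|$ is a homotopy equivalence. Now apply Lemma \ref{lm:glue}.
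\end{proof}

\subsection{Buildings}
From now on $\Delta$ is a spherical building of dimension $d\ge0$, not necessarily thick, with its complete system of apartments. The link of a chamber is the empty building, and all posets attached to it are empty.

\subsubsection{Apartments}
An apartment $\Sigma$ is the triangulation of the unit sphere of a Euclidean space $V_\Sigma$ by the hyperplanes of a finite reflection group. We view its vertices as unit vectors, so that opposition is $x\mapsto-x$. For a subcomplex $K\subseteq\Sigma$, let $C(K)\subseteq V_\Sigma$ be the cone over $|K|$, with $C(\emptyset)=\{0\}$. We call $K$ \emph{convex} if $C(K)$ is convex. Equivalently, $K$ is an intersection of roots, that is, of closed hemispheres bounded by walls.

A \emph{Levi sphere} is a subcomplex $K$ for which $C(K)$ is a linear subspace. If $\sigma$ is a maximal simplex of such a $K$, then $C(K)=C(\sigma)+C(-\sigma)$, so $K$ is the convex hull of $\sigma$ and $-\sigma$. Conversely, the convex hull of any two opposite simplices is a Levi sphere.

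We use the following standard facts; see \cite[Chapters 3, 4 and 12]{AB}.
\begin{enumerate}
\item[(B1)] Any two simplices lie in an apartment, and two opposite chambers lie in only one.
\item[(B2)] The intersection of two apartments is convex in each of them, and it is fixed pointwise by some isomorphism from one to the other.
\item[(B3)] Every simplicial isomorphism $\Sigma\to\Sigma'$ of apartments is induced by a linear isometry $V_\Sigma\to V_{\Sigma'}$.
\item[(B4)] The link $\Lk_\Delta(\sigma)$ is a spherical building, and $\Lk_\Sigma(\sigma)$ is an apartment of it whenever $\sigma\in\Sigma$. If $U$ is the span of $\sigma$ in $V_\Sigma$, orthogonal projection identifies $\Lk_\Sigma(\sigma)$ with the Coxeter complex cut out in $U^\perp$ by the walls containing $\sigma$.
\item[(B5)] (Solomon--Tits) The building $\Delta$ is $(d-1)$-connected.
\end{enumerate}

\subsubsection{Convexity}
Let $Y=Y(\Delta)$ be the set of non-empty convex subcomplexes of apartments, ordered by inclusion. Each $Y_{\le K}$ is finite. By (B2) and (B3), convexity of $K$, opposition within $K$, and the Euclidean cone $C(K)$ do not depend on the apartment chosen to contain $K$. Moreover, a non-empty intersection of elements of $Y$ is again in $Y$. So a non-empty set $A$ of simplices of an apartment lies in a smallest element $\Conv(A)$ of $Y$, and $\Conv$ commutes with the automorphisms of $\Delta$.

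\section{Convex subcomplexes and fixed points}\label{sec:fixed}

Let $H$ be a group acting simplicially on $\Delta$.

\begin{lemma}\label{lm:ball}
If $K\in Y^H$ is not a Levi sphere, then $K^H$ is contractible.
\end{lemma}

\begin{proof}
By (B2) and (B3), $H$ acts on $C=C(K)$ by restrictions of linear isometries. Hence it fixes the sum $b\in C$ of the vertices of $K$. If $-b$ were in $C$, then for each vertex $v$ of $K$ we would have
\[
-v=-b+\sum_{w\ne v}w\in C,
\]
and $C$ would be a linear subspace. Thus $-b\notin C$. It follows that $(1-t)x+tb$ is a non-zero vector of $C$ for all $x\in|K|$ and $t\in[0,1]$. Normalizing this vector gives an $H$-equivariant contraction of $|K|$, which restricts to a contraction of $|K|^H$.
\end{proof}

Let $P$ be one of the posets $\PD=\PD(\Delta)$, $\OPD=\OPD(\Delta)$, $\CB=\CB(\Delta)$ and $\Delta*\Delta$. The simplices of $\Delta$ that occur in a chain $c$ of $P$ lie in a common apartment. This holds by definition for the first three posets and by (B1) for the last. We make the order complex of $P$ a complex over $Y$ by taking $\Conv(c)$ as the support of $c$. The piece $P[K]$ is then the subposet of elements contained in $K$. Explicitly,
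\begin{equation}\label{eq:pieces}
\begin{aligned}
\PD[K]&=K*\{T\in\D(\Delta):T\subseteq K\},\\
\OPD[K]&=K*\{(\tau,-\tau):\emptyset\ne\tau\in K\cap-K\},\\
(\Delta*\Delta)[K]&=K*K,\\
\CB[K]&=\text{the full simplex on the vertices of }K.
\end{aligned}
\end{equation}
The first two are joins because $K$ lies in an apartment, so that every simplex of $K$ is below every element of the second factor.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Gamma(c)$ be the vertex set of $\Conv(c)$. Let $\phi$ send a simplex $\sigma$ to $\sigma$ in the lower copy of $\Delta$, and a pair $(\tau,\tau')$ to $\tau$ in the upper copy. Both maps are order-preserving and equivariant, and they send pieces over $K$ to pieces over $K$.

A chain fixed by $H$ has $H$-invariant support, so each $P^H$ is a complex over $Y^H$ with pieces $P[K]^H$. By Lemma \ref{lm:glue}, it suffices to show that for every $K\in Y^H$ the maps
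\[
\Gamma:|\PD[K]^H|\to|\CB[K]^H|\qquad\text{and}\qquad\phi:|\OPD[K]^H|\to|K^H*K^H|
\]
are homotopy equivalences. The poset $\CB[K]^H$ is always contractible, since the vertex set of $K$ is its largest element.

\smallskip\noindent
\textbf{Case 1.} $K$ is not a Levi sphere. By \eqref{eq:pieces}, the other three posets have $K^H$ as a join factor. They are contractible by Lemma \ref{lm:ball}.

\smallskip\noindent
\textbf{Case 2.} $K$ is a Levi sphere. The element $K\in\D(\Delta)$ is fixed by $H$ and comparable with every element of $\PD[K]$, so $\PD[K]^H$ is contractible. Since $K=-K$, the map $\phi:\OPD[K]\to K*K$ is an equivariant isomorphism of posets, so it is an isomorphism on fixed points.

\smallskip
The last assertion of the theorem follows from the case of the trivial group and the equivariance of the maps.
\end{proof}

\section{The common bases complex}\label{sec:CB}

The poset $Y$ is a complex over itself, with contractible pieces $Y_{\le K}$. Applying Lemma \ref{lm:glue} to the map that sends $K$ to its vertex set gives
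\begin{equation}\label{eq:YCB}
Y(\Delta)\simeq\CB(\Delta).
\end{equation}

\begin{proposition}\label{prop:split}
There is a homotopy equivalence
\[
\Delta*\Delta\simeq Y\vee\bigvee_{T\in\D(\Delta)}|T|*|T|*Y_{>T}.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lm:wedge} to $X=\Delta*\Delta$ over $Y$. If $K$ is not a Levi sphere, then $X[K]=K*K$ is contractible by Lemma \ref{lm:ball}. So the hypothesis holds at $K$, and the summand of $K$ is contractible and can be dropped.

If $T$ is a Levi sphere, then $X[T]=T*T$ is a sphere. Take a maximal simplex $\sigma$ of $T$. The edge from $\sigma$ in the lower copy to $-\sigma$ in the upper copy has support $T$. Hence $X[<T]$ misses a point of this sphere, and its inclusion is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
By (B5), the join $\Delta*\Delta$ is $2d$-connected. Proposition \ref{prop:split} makes $Y$ a homotopy retract of it, so $Y$ is $2d$-connected as well. By \eqref{eq:YCB} and Theorem \ref{thm:A}, the same holds for $\CB(\Delta)$ and $\PD(\Delta)$. A chain in $\PD(\Delta)$ has at most $d+1$ simplices and at most $d+1$ Levi spheres, and both bounds are attained together inside any apartment. Thus $\PD(\Delta)$ is spherical of dimension $2d+1$, and $\CB(\Delta)\simeq\PD(\Delta)$ is homotopy equivalent to a wedge of $(2d+1)$-spheres.
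\end{proof}

\section{Levi spheres and lower intervals}\label{sec:levi}

Fix $S\in\D(\Delta)$ and opposite maximal simplices $\sigma,\sigma'$ of $S$. Put $\Lambda=\Lk_\Delta(\sigma)$, and write $\ov K=\Lk_K(\sigma)$ for $K\in Y_{\ge S}$. Note that $\ov S$ is empty and $\ov{K\cap L}=\ov K\cap\ov L$.

The following lemma is a version of the known splitting of the union of the apartments through a sphere; compare \cite[Section 3]{KL} and \cite[Proposition 2.1]{vH}. In \cite[Proposition 4.7]{PSW} the map $K\mapsto\ov K$ is shown to be a homotopy equivalence, and its bijectivity is left as a question.

\begin{lemma}\label{lm:link}
The map $K\mapsto\ov K$ is an isomorphism of posets $Y(\Delta)_{>S}\to Y(\Lambda)$, and $K$ is a Levi sphere if and only if $\ov K$ is. For $K\in Y_{\ge S}$ there are homeomorphisms $|K|\cong|S|*|\ov K|$ that are compatible with inclusions.
\end{lemma}

\begin{proof}
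First work in one apartment $\Sigma\supseteq S$, and let $U=C(S)$, which is the span of $\sigma$. A root contains $S$ exactly when its wall does. By (B4), these roots correspond to the roots of $\ov\Sigma$ in $U^\perp$. Taking intersections, we see that $K\mapsto\ov K$ is a bijection from the convex subcomplexes of $\Sigma$ containing $S$ to the convex subcomplexes of $\ov\Sigma$, and that
\begin{equation}\label{eq:sum}
C(K)=U\oplus C(\ov K).
\end{equation}
This orthogonal sum gives the claim on Levi spheres and the homeomorphisms. By (B2) and (B3), the homeomorphisms do not depend on $\Sigma$.

If $K,L\in Y_{\ge S}$ and $\ov K\subseteq\ov L$, then $K\cap L$ and $K$ lie in one apartment and have the same link. So they are equal, and $K\subseteq L$. Hence our map is an order embedding.

For surjectivity, we show that every apartment $A$ of $\Lambda$ equals $\ov\Sigma$ for some $\Sigma\supseteq S$. Let $c,c_1\supseteq\sigma$ be chambers of $\Delta$ that give opposite chambers of $A$. Choose an apartment $\Sigma_1$ containing $c_1$ and $\sigma'$, and choose points $x,y\in V_{\Sigma_1}$ interior to $\sigma$ and $c_1$, respectively. For large $t$, the vector $y-tx$ lies in the cone over a simplex $e\supseteq\sigma'$ of $\Sigma_1$. Let $\Sigma$ be an apartment containing $c$ and $e$. The convex subcomplex $\Sigma\cap\Sigma_1$ contains $\sigma$ and $\sigma'$, and hence $S$. Its cone contains $y=(y-tx)+tx$, so it also contains $c_1$. Thus $\ov\Sigma$ and $A$ share two opposite chambers, and $\ov\Sigma=A$ by (B1).
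\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
By Theorem \ref{thm:A} and \eqref{eq:YCB}, we have $\OPD(\Delta)\simeq\Delta*\Delta$ and $Y(\Delta)\simeq\PD(\Delta)$. The latter equivalence for links, together with Lemma \ref{lm:link}, gives
\[
Y_{>T}\cong Y(\Lk_\Delta(\sigma_T))\simeq\PD(\Lk_\Delta(\sigma_T)).
\]
Substitute these into Proposition \ref{prop:split}. All summands there are connected, so base points do not matter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
A chain of $\PD(\Delta)_{\prec S}$ or of $\OPD(\Delta)_{\prec(\sigma,\sigma')}$ lies in an apartment containing $S$. So these two complexes are the unions, over $K\in Y_{\ge S}$, of the finite subcomplexes
\[
K*\{T\in\D(\Delta):S\subsetneq T\subseteq K\}\qquad\text{and}\qquad K*\{(\tau,-\tau):\sigma\subsetneq\tau\in K\cap-K\},
\]
respectively. By Lemma \ref{lm:link}, we have $|K|\cong|S|*|\ov K|$, and $T\mapsto\ov T$ identifies the second factor on the left with the poset of non-empty Levi spheres in $\ov K$. By \eqref{eq:sum}, the link of $\sigma$ in $K\cap-K$ is $\ov K\cap-\ov K$. Hence $\tau\mapsto\tau\setminus\sigma$ identifies the second factor on the right with the poset of opposite pairs in $\ov K$. Comparing with \eqref{eq:pieces}, we obtain homeomorphisms from the two subcomplexes to
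\[
|S|*|\PD(\Lambda)[\ov K]|\qquad\text{and}\qquad|S|*|\OPD(\Lambda)[\ov K]|,
\]
which are compatible with inclusions. By Lemma \ref{lm:link}, these spaces cover $|S|*|\PD(\Lambda)|$ and $|S|*|\OPD(\Lambda)|$. In the source and in the target, the pieces for $K$ and $L$ meet in the piece for $K\cap L$. Therefore the homeomorphisms glue, and so do their inverses.
\end{proof}

\begin{remark}
The introduction of \cite{PSW} contains one further statement, Corollary 1.2, which says that $\D(\Delta)$ is Cohen--Macaulay of dimension $d$. It is deduced there from A.~von Heydebreck's theorem \cite{vH} that $\OD(\Delta)$ is $(d-1)$-connected, a result we have not used. We claim no simplification of that deduction, which runs as follows in our notation.

Convex hulls make $\OD(\Delta)$ a complex over $\D(\Delta)^{\mathrm{op}}$. The piece over $T$ is the sphere $|T|$, and the smaller pieces miss the maximal simplices of $T$. By Lemma \ref{lm:wedge}, $\D(\Delta)$ is a homotopy retract of $\OD(\Delta)$, and hence spherical of dimension $d$. By Lemma \ref{lm:link}, the same then applies to each lower interval $\D(\Delta)_{<S}\cong\D(\Lambda)$, in dimension $d-\dim S-1$. The remaining open intervals are intervals in the intersection lattice of a reflection arrangement. This lattice is geometric, so they are spherical of the required dimension \cite{Bjorner}.
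\end{remark}

\end{document}
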